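\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[a4paper, total={6.8in, 10in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Yang-Mills Field in the $\kappa$-space-time\\ to All Orders in the Deformation Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $SU(N)$ Yang-Mills theory in four-dimensional $\kappa$-space-time to all orders in the deformation parameter $a$. Following Feynman's approach, we start from the brackets of the coordinates and momenta of a particle carrying isospin, and we solve them for an arbitrary $su(N)$ potential by means of a single gauge covariant equation. The integral on $\kappa$-space-time is not cyclic, and for this reason closed-form gauge actions with the correct commutative limit have been available in five dimensions, or for $U(1)$ in the semi-classical approximation. We show that one inverse power of a gauge covariant time-shift operator removes this obstruction exactly in four dimensions. The resulting action is real and gauge invariant, reduces to the Yang-Mills action at $a=0$, and puts free gluons on the $\kappa$-Poincar\'e mass shell. We derive the field equations, Wong's equation and the Lorentz force without truncation. For $SU(N)$ the results are identities between formal power series in $a$. For $U(N)$ the action is also defined at finite $a$.
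\end{abstract}

\section{Introduction}

Several approaches to quantum gravity suggest that space-time coordinates cease to commute at short distances. A much studied example is the $\kappa$-space-time \cite{LRNT,MR}, in which
\be\label{kappa}
[\hat x^0,\hat x^i]=ia\,\hat x^i,\qquad [\hat x^i,\hat x^j]=0,\qquad a=1/\kappa .
\ee
Particle physics on this space-time requires a four-dimensional $SU(N)$ gauge theory which goes over to the usual one as $a\to0$. There are two obstacles to its construction (see \cite{review} for a review).

The first is that $su(N)$-valued functions of non commuting coordinates do not close under commutation. The standard remedy is to express the non commutative fields through an ordinary potential by a Seiberg-Witten map \cite{SW,JMSSW}, which can be constructed order by order \cite{JSW,Brace}. It was applied to $\kappa$-space-time in \cite{DMMW}.

The second obstacle is that the integral on $\kappa$-space-time is not cyclic \cite{DS,MW}, so that the integral of a gauge covariant Lagrangian is not gauge invariant. A field-independent measure which restores cyclicity spoils the commutative limit \cite{KKV}. To first order in $a$, the problem was treated with a field-dependent volume factor in \cite{DJM} and with a modified dual field strength in \cite{DJ,DJP}. Higher orders can be generated by giving auxiliary fields their own Seiberg-Witten maps \cite{DJ,AC}, but this does not give the action as a closed expression in the non commutative gauge field. Such an expression was sought in \cite{DJ} and was not found. Mathieu and Wallet \cite{MW} obtained an exact action, polynomial in a twisted curvature, and showed that its gauge invariance requires five space-time dimensions. In four dimensions, Kurkov \cite{Kurkov} has recently obtained an invariant action with the correct limit, for $U(1)$ and in the semi-classical approximation, where commutators are replaced by Poisson brackets. All-order Yang-Mills actions are also known for Drinfel'd twists which satisfy a unimodularity condition \cite{MvT,BM}. These include a supersymmetric extension of the light-like $\kappa$-space-time \cite{CvT}, and $\kappa$-Minkowski space itself is mentioned in \cite{BM} as a possible application.

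A different route to gauge theory is Feynman's, in which the field strength is obtained from the brackets obeyed by a test particle \cite{Dyson,Lee,Tanimura}. It was used for electrodynamics in $\kappa$-space-time in \cite{H,HJM}. Bhagya and Harikumar \cite{BH} extended it to $SU(N)$, and obtained Wong's equation, the field equations, a Lagrangian and the force, all to first order in $a$. They left open whether a construction with a Lie algebra-valued potential survives at higher orders. In their Lagrangian the electric and magnetic terms are multiplied by $(1-ap_0)^2$ and $(1-2ap_0)^2$, where $p_0$ is the energy of a probe. For a fixed value of $p_0$, these factors can be removed by rescaling time and the normalisation of the action.

In the present work the energy remains an operator and no expansion is truncated. We obtain
\begin{itemize}
\item an explicit, local and $SU(N)$ covariant solution of the $\kappa$-deformed Feynman brackets for every $su(N)$ potential, eqs.(\ref{master}) and (\ref{solution});
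\item a closed-form action in four dimensions, eq.(\ref{action}), which is invariant under the full non commutative gauge group, has the correct commutative limit, and yields an $SU(N)$ invariant Lagrangian at every order in $a$;
\item the field equations, Wong's equation and the Lorentz force to all orders, eqs.(\ref{bianchi}), (\ref{eom}), (\ref{eomSUN}), (\ref{wong}) and (\ref{force}).
\end{itemize}
To our knowledge, an action with these properties was not known for the space-time (\ref{kappa}), even for $U(1)$.

Our construction builds on three earlier ideas. Covariant coordinates were introduced in \cite{MSSW}, and our solution of the brackets is a Seiberg-Witten map in operator form. The idea of letting the gauge field compensate for the lack of cyclicity is that of \cite{DJM,DJ,Kurkov}. The grading of operators which turns a twisted trace into a trace is modelled on modular theory \cite{Connes,Haagerup}. The new elements are the equation which produces the whole non-abelian map, the exact compensating operator, and the dynamics which follows from them.

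Section 2 sets up the brackets and the integral. In section 3 we solve the brackets for $SU(N)$ and derive Wong's equation. Section 4 contains the action, the Lagrangian and the field equations, and section 5 the force. We conclude in section 6.

\section{Preliminaries: Feynman brackets, integration in $\kappa$-space-time}

We set $\hbar=c=1$, $\eta_{\mu\nu}={\rm diag}(1,-1,-1,-1)$, $t=x^0$ and $p_\mu=i\partial_\mu$. The generators of $su(N)$ obey $[T^b,T^c]=if^{bcd}T^d$ and $\tr T^bT^c=\frac12\delta^{bc}$. Braces denote anticommutators.

Except in the last paragraph of section 4, an \emph{operator} means a formal power series in $a$ whose coefficients are differential operators on $\mathbb R^4$ with smooth $N\times N$ matrix coefficients. Adjoints are taken with respect to $d^4x$. An operator has compact support if all its coefficients vanish outside a compact set.

\subsection{Feynman brackets and their $\kappa$-deformation}

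In commutative space-time, the bracket $[x^\mu,m\dot x_\nu]=-i\delta^\mu_\nu$ is solved by $m\dot x_\mu=\pi_\mu\equiv p_\mu-eA_\mu$, with $A_\mu=A^b_\mu T^b$ \cite{Tanimura}. For a matrix function $\phi$ one has
\be\label{comm}
[\pi_\mu,\pi_\nu]=-ieF_{\mu\nu},\qquad [\pi_\mu,\phi]=iD_\mu\phi ,
\ee
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+ie[A_\mu,A_\nu]$ and $D_\mu\phi=\partial_\mu\phi+ie[A_\mu,\phi]$. A gauge transformation acts as $\pi_\mu\to g\pi_\mu g^{-1}$. The evolution in the parameter $\tau$ is $\dot O=i[H,O]$, with $H=-\pi_\mu\pi^\mu/2m$. It gives Wong's equation \cite{Wong} and the Lorentz force, while the Jacobi identity gives the homogeneous field equations.

For $\kappa$-space-time we take the realisation of the coordinates \cite{MS} which was used in \cite{BH}, together with momenta $k_\mu$:
\be\label{free}
w=e^{ap_0},\qquad \hat x^0=t,\qquad \hat x^i=x^iw^{-1},\qquad k_0=\frac{w-1}{a},\qquad k_i=wp_i .
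\ee
Let $a^\mu=(a,0,0,0)$. Since $[t,w^s]=-ias\,w^s$, the operators $X^\mu=\hat x^\mu$ and $P_\mu=k_\mu$ satisfy
\be\label{brackets}
[X^\mu,X^\nu]=i(a^\mu X^\nu-a^\nu X^\mu),\qquad [X^\mu,P_\nu]=-i(\delta^\mu_\nu+a^\mu P_\nu).
\ee
These are the relations of the $\kappa$-deformed phase space \cite{ALN}, with $k_0$ as the energy variable. Our version of Feynman's postulate is that eq.(\ref{brackets}) continues to hold, with Hermitian $X^\mu$ and $P_\mu$, for a particle in a gauge field. Nothing is assumed about $[P_\mu,P_\nu]$. Unlike \cite{BH}, we impose the bracket on the momenta. The velocities are derived from them in section 5.

We say that an operator $O$ has \emph{weight} $s$ if
\be\label{weight}
[X^\mu,O]=-is\,a^\mu O .
\ee
Weights add under multiplication, change sign under inversion, and are unchanged by taking adjoints. We define
\be\label{WD}
W=1+aP_0,\qquad \cD_\mu O=-i[P_\mu,O].
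\ee
By eq.(\ref{brackets}), $W$ has weight $1$. If $O$ has weight $s$, the Jacobi identity gives
\be
[X^\mu,[P_\nu,O]]=[[X^\mu,P_\nu],O]+[P_\nu,[X^\mu,O]]=-i(s+1)a^\mu[P_\nu,O].
\ee
Thus $\cD_\mu$ is a derivation which raises the weight by one.

\subsection{Fields and their integral}

We now take $X^\mu=\hat x^\mu$ and find all operators of a given weight. For a matrix function $f$, let
\be\label{Omega}
\Omega_s(f)=\sum_{n\ge0}\frac1{n!}\,(\partial_0^nf)\,(-ia\vartheta)^n\,w^s,\qquad \vartheta=x^j\partial_j .
\ee
We have $\hat x^jf=(e^{-ia\partial_0}f)\,\hat x^j$ and $\hat x^j\vartheta=(\vartheta-1)\hat x^j$. The two shifts cancel in the Taylor series (\ref{Omega}), so $\Omega_s(f)$ commutes with $\hat x^j$. Only $w^s$ fails to commute with $t$, and hence $\Omega_s(f)$ has weight $s$. Applied to the constant unit matrix, it gives $\Omega_s(f)\one=f$.

Conversely, the lowest non-zero coefficient of an operator of weight $s$ commutes with all the $x^\mu$, so it is a matrix function. Such an operator therefore vanishes if it annihilates $\one$. It follows that every $O$ of weight $s$ equals $\Omega_s(f)$ with $f=O\one$, which we call its \emph{symbol}. The product of symbols of weight zero, $f\star g=\Omega_0(f)g$, is the star product of \cite{DS,MW}, up to the orientation of time.

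Subtracting the free brackets from eq.(\ref{brackets}), we see that the general solution with $X^\mu=\hat x^\mu$ is
\be\label{general}
P_\mu=k_\mu-e\cA_\mu,\qquad \cA_\mu\ \text{Hermitian, of weight }1 .
\ee
A unitary operator $U$ of weight zero maps solutions to solutions by $P_\mu\to UP_\mu U^{-1}$. These are the non commutative $U(N)$ gauge transformations.

For $O$ of compact support we define
\be\label{integral}
\langle O\rangle=\int d^4x\,\tr\,(O\one).
\ee
By the definition of the adjoint, $\langle O^\dagger\rangle=\overline{\langle O\rangle}$. Let $f$ or $g$ have compact support. Under integration by parts, $\partial_0\to-\partial_0$ and $\vartheta\to-\vartheta-3$. Moving first the time derivatives in eq.(\ref{Omega}) onto $g$, and then all derivatives onto $f$, we get
\be\label{pairing}
\langle\Omega_s(f)\,\Omega_{s'}(g)\rangle=\int d^4x\,\tr\big(f\,e^{ia\partial_0(\vartheta+s)}g\big)=\int d^4x\,\tr\big(g\,e^{ia\partial_0(\vartheta+3-s)}f\big).
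\ee
This pairing is non-degenerate. For $s'=3-s$ the last expression is $\langle\Omega_{s'}(g)\Omega_s(f)\rangle$. Therefore
\be\label{cyclic}
\langle O_1O_2\rangle=\langle O_2O_1\rangle\qquad\text{if the weights of $O_1$ and $O_2$ add up to }3 .
\ee
This is the twisted trace property of \cite{DS,MW}. The number $3$ is the dimension of space.

We also need to integrate $\cD_\mu$ by parts. Let $O$ have weight $2$ and compact support. Then $\langle[\cA_\mu,O]\rangle=0$ by eq.(\ref{cyclic}). Also $\langle[k_\mu,O]\rangle=0$, because $k_\mu\one=0$ and $k_\mu(O\one)$ is a total derivative. Hence
\be\label{parts}
\langle\cD_\mu O\rangle=0 .
\ee

\section{$SU(N)$ minimal coupling and Wong's equation to all orders}

We want a solution of eq.(\ref{brackets}) which depends only on an ordinary $su(N)$ potential and is covariant under ordinary gauge transformations. Replacing $p_\mu$ by $\pi_\mu$ in eq.(\ref{free}) is not enough, since $\pi_i$ does not commute with $e^{a\pi_0}$ in an electric field. We therefore correct $\pi_i$.

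For an operator $R$, write $J_RY=\frac12\{R,Y\}$. We define $\Pi_i$ by
\be\label{master}
\Pi_i=\pi_i-e\sum_{n\ge1}\frac{(-a)^n}{n!}\,J_R^{\,n}\big(D_0^{\,n-1}F_{0i}\big),\qquad R=\tfrac12\{x^j,\Pi_j\},
\ee
and set
\be\label{solution}
X^0=t,\qquad X^i=x^ie^{-a\pi_0},\qquad P_0=\frac{e^{a\pi_0}-1}{a},\qquad P_i=e^{a\pi_0/2}\,\Pi_i\,e^{a\pi_0/2}.
\ee
In particular $W=e^{a\pi_0}$, which is a gauge covariant shift of time by $ia$.

The coefficient of $a^n$ on the right of eq.(\ref{master}) involves $\Pi_j$ only up to order $a^{n-1}$. So the equation has exactly one solution, and iteration from any starting value fixes one more order at each step. Starting from $\pi_i$, we see that $\Pi_i$ is Hermitian, and that each order is a polynomial in $x^j$, $\pi_j$ and the $D_0^nF_{0j}$. Under a gauge transformation $g(x)\in SU(N)$ all these are conjugated by $g$. Hence
\be\label{covariance}
X^\mu\to gX^\mu g^{-1},\qquad P_\mu\to gP_\mu g^{-1}.
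\ee

We now prove that eq.(\ref{solution}) satisfies eq.(\ref{brackets}). By eq.(\ref{covariance}) it is enough to do so in one gauge. Any smooth potential is brought to the temporal gauge $A_0=0$ by solving the linear equation $\partial_0g=ie\,gA_0$ in $SU(N)$. In this gauge $X^\mu=\hat x^\mu$, $P_0=k_0$ and $D_0^{n-1}F_{0i}=\partial_0^nA_i$. Introducing
\be\label{Q}
Q_R(\phi)=\sum_{n\ge0}\frac{(-a)^n}{n!}\,J_R^{\,n}\big(D_0^{\,n}\phi\big),
\ee
we can write eq.(\ref{master}) as
\be\label{temporal}
\Pi_i=p_i-eQ_R(A_i),\qquad R=r-\tfrac e2\{x^j,Q_R(A_j)\},\qquad r=i\big(\vartheta+\tfrac32\big).
\ee
So the potential is evaluated at the operator time $t-aR$, which itself depends on the potential.

Suppose that an operator $R$ satisfies
\be\label{Rprop}
[t,R]=0,\qquad \hat x^jR=(R-i)\,\hat x^j .
\ee
Then $Q_R(\phi)$ commutes with $t$. Using $J_{R-i}=J_R-i$ and the binomial theorem, we also find
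\be\label{Qcomm}
\hat x^jQ_R(\phi)=\sum_{n\ge0}\frac{(-a)^n}{n!}(J_R-i)^n\big(\partial_0^{\,n}e^{-ia\partial_0}\phi\big)\,\hat x^j
=Q_R\big(e^{ia\partial_0}e^{-ia\partial_0}\phi\big)\,\hat x^j=Q_R(\phi)\,\hat x^j .
\ee
Thus $Q_R(\phi)$ has weight zero. Now $r$ satisfies eq.(\ref{Rprop}), and $x^j$ commutes with every $\hat x^\mu$. Hence, whenever $R$ satisfies eq.(\ref{Rprop}), so does $r-\frac e2\{x^j,Q_R(A_j)\}$. Iterating from $R=r$, we conclude that the solution of eq.(\ref{temporal}) satisfies eq.(\ref{Rprop}) at every order.

From here on $Q$ denotes $Q_R$ for this solution. We have shown that, in the temporal gauge,
\be\label{calA}
P_\mu=k_\mu-e\cA_\mu,\qquad \cA_0=0,\qquad \cA_i=w^{1/2}Q(A_i)\,w^{1/2},
\ee
where $\cA_i$ has weight $1$. This is of the form (\ref{general}), which completes the proof.

For the dynamics of the particle we choose the Hermitian and gauge covariant Hamiltonian
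\be\label{H}
H=-\frac1{2m}P_\mu W^{-1}P^\mu .
\ee
When the field vanishes, $-2mH$ is the $\kappa$-Poincar\'e Casimir in the bicrossproduct basis \cite{MR},
\be\label{casimir}
C=k_\mu w^{-1}k^\mu=\frac4{a^2}\sinh^2\frac{ap_0}2-e^{ap_0}\,\vec p^{\;2}.
\ee
Put $u^\mu=W^{-1}P^\mu/m$. From $[P_\mu,O]=i\cD_\mu O$ and $[W^{-1},O]=-iaW^{-1}(\cD_0O)W^{-1}$, the Leibniz rule gives, for any operator $O$,
\be\label{heis}
\dot O=i[H,O]=\frac12\Big((\cD_\mu O)\,u^\mu+u^{\mu\dagger}\,\cD_\mu O\Big)-\frac{ma}2\,u_\mu^\dagger\,(\cD_0O)\,u^\mu .
\ee

In the temporal gauge, the isospin $I^b=T^b$ obeys the $su(N)$ algebra and commutes with $X^\mu$, as required in \cite{Lee,Tanimura}. By eq.(\ref{calA}), $\cD_0I^b=0$ and $\cD_iI^b=ie[\cA_i,I^b]$. Therefore
\be\label{wong}
\dot I^b=\frac{ie}2\Big([\cA_i,I^b]\,u^i+u^{i\dagger}\,[\cA_i,I^b]\Big).
\ee
This is Wong's equation to all orders in $a$. Its form in an arbitrary gauge is eq.(\ref{heis}) with $O=Q(\phi)$, the isospin along an $su(N)$-valued function $\phi$. This operator is gauge covariant, and so it commutes with $X^\mu$ in every gauge. For $\phi=T^b$ and $a=0$ we recover $\dot I^b=\frac e2f^{bcd}\{A^c_\mu I^d,\dot x^\mu\}$.

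\section{Field equations and Lagrangian of the $\kappa$-deformed Yang-Mills theory}

As in Feynman's approach, the field strength is defined by the commutator of the momenta,
\be\label{F}
[P_\mu,P_\nu]=-ie\,\cF_{\mu\nu}.
\ee
The Jacobi identity for $X^\rho,P_\mu,P_\nu$ gives $[X^\rho,\cF_{\mu\nu}]=-2ia^\rho\cF_{\mu\nu}$. So $\cF_{\mu\nu}$ is a Hermitian operator of weight $2$. The Jacobi identities for $P_\mu,P_\nu,P_\rho$ and for $P_\mu,P_\nu,O$ give
\be\label{bianchi}
\cD_\mu\cF_{\nu\rho}+\cD_\nu\cF_{\rho\mu}+\cD_\rho\cF_{\mu\nu}=0,\qquad [\cD_\mu,\cD_\nu]O=ie[\cF_{\mu\nu},O].
\ee
The first relation is the set of homogeneous Yang-Mills equations. The second shows that $\cF_{\mu\nu}$ is also the curvature of $\cD_\mu$.

We now construct the action, at first for the general solution (\ref{general}), with $\cF_{\mu\nu}$ of compact support. The operator $\cF_{\mu\nu}\cF^{\mu\nu}$ has weight $4$, whereas eq.(\ref{cyclic}) requires weight $3$. The operator $w^{-1}$ would correct the weight, but it is not gauge covariant. The operator $W^{-1}$ has the same weight and is covariant. We therefore define
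\be\label{action}
\boxed{\;S=-\frac12\,\big\langle\cF_{\mu\nu}\,W^{-1}\,\cF^{\mu\nu}\big\rangle,\qquad W=1+aP_0 .\;}
\ee
The operator $\mathcal L=\cF_{\mu\nu}W^{-1}\cF^{\mu\nu}$ is Hermitian, so $S$ is real. It has weight $3$, and under a non commutative gauge transformation it goes to $U\mathcal LU^{-1}$. By eq.(\ref{cyclic}),
\be\label{invariance}
\langle U\mathcal LU^{-1}\rangle=\langle\mathcal LU^{-1}U\rangle=\langle\mathcal L\rangle ,
\ee
so $S$ is exactly gauge invariant. At $a=0$ we have $W=1$ and $\cF_{\mu\nu}=F_{\mu\nu}$, and $S$ becomes the Yang-Mills action $-\frac12\int d^4x\,\tr F_{\mu\nu}F^{\mu\nu}$.

No other power of $W$ can be used. For an infinitesimal transformation $U=1+i\Omega_0(\epsilon)$, eq.(\ref{pairing}) gives
\be
\delta\big\langle\cF_{\mu\nu}W^\sigma\cF^{\mu\nu}\big\rangle=-a(\sigma+1)\int d^4x\,\tr\big(\epsilon\,\partial_0(F_{\mu\nu}F^{\mu\nu})\big)+O(a^2),
\ee
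which forces $\sigma=-1$. With $n$ space dimensions the number $3$ in eq.(\ref{cyclic}) becomes $n$, and the required power is $\sigma=n-4$. The insertion is absent precisely in five space-time dimensions, in agreement with \cite{MW}. The restriction found there concerns polynomial actions. It does not apply to eq.(\ref{action}), since $W^{-1}$ is not polynomial in $\cA_0$.

The $SU(N)$ action $S[A]$ is defined by bringing $A_\mu$ to the temporal gauge and inserting eq.(\ref{calA}) in eq.(\ref{action}). We take $F_{\mu\nu}$ of compact support. Outside this support $\Pi_i=\pi_i$ and the $\pi_\mu$ commute, so $\cF_{\mu\nu}$ has compact support too. Two temporal gauge representatives of the same gauge orbit differ by a time-independent $g(\vec x)$, which is a unitary operator of weight zero. By eqs.(\ref{covariance}) and (\ref{invariance}) they give the same value of $S$. Thus $S[A]$ is well defined, and it is invariant under all ordinary $SU(N)$ gauge transformations.

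Although a gauge was used to define it, $S[A]$ has a local and gauge invariant Lagrangian. To see this, recall that the leading coefficient of an operator of weight zero is a matrix function $h_0$. Subtracting $Q(h_0)$ and repeating, we can write the operator as $Q(h)$, with a unique series $h$ of matrix functions. We define $h$ and $M$ by
\be\label{hM}
\mathcal L=W^{3/2}Q(h)\,W^{3/2},\qquad \langle Q(\phi)\rangle=\int d^4x\,\tr(M\phi)\quad\text{for all $\phi$ of compact support}.
\ee
Here $M$ is found by integrating by parts. Each order of $h$ and of $M$ is a polynomial in $x^j$, $A_i$ and the derivatives of $A_i$. The outer factors $W^{3/2}=w^{3/2}$ drop out of eq.(\ref{integral}), so
\be\label{lag}
S[A]=\int d^4x\,L,\qquad L=-\tfrac12\tr(Mh).
\ee
Under a time-independent $g$ we have $h\to ghg^{-1}$ by uniqueness. We also have $M\to gMg^{-1}$, by eq.(\ref{invariance}) applied to $W^{3/2}Q(\phi)W^{3/2}$ with arbitrary $\phi$. So $L$ is invariant point by point.

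Given a point $(t_0,\vec x_0)$, we may use $g$ to impose the radial gauge $(x-x_0)^iA_i=0$ on the slice $t=t_0$. At that point $A_i$ vanishes, and its space derivatives are given by covariant derivatives of $F_{ij}$. The derivatives containing $\partial_0$ follow recursively from $\partial_0A_i=F_{0i}$. Hence each order of $L$ is a gauge invariant polynomial in $x^j$, $F_{\mu\nu}$ and the covariant derivatives of $F_{\mu\nu}$.

To compare with earlier work, we evaluate the first order. Let $J=J_{R_0}$ with $R_0=\frac12\{x^j,\pi_j\}$. Then
\be
P_\mu=\pi_\mu+a\,(eJF_{0\mu}+q_\mu)+O(a^2),\qquad q_0=\tfrac12\pi_0^2,\qquad q_i=\tfrac12\{\pi_0,\pi_i\}.
\ee
Using $[\pi_\mu,R_0]=i\delta^j_\mu\pi_j-ie\,x^jF_{\mu j}$ and $D_\mu F_{0\nu}-D_\nu F_{0\mu}=D_0F_{\mu\nu}$, we find
\begin{align}
[\pi_\mu,eJF_{0\nu}]-(\mu\leftrightarrow\nu)&=ie\,JD_0F_{\mu\nu}-ieK_{\mu\nu}+\tfrac{ie}2Y_{\mu\nu},\\
[\pi_\mu,q_\nu]-(\mu\leftrightarrow\nu)&=-ie\{\pi_0,F_{\mu\nu}\}-\tfrac{ie}2Y_{\mu\nu},
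\end{align}
where $K_{\mu\nu}=\frac e2x^j\{F_{\mu j},F_{0\nu}\}-(\mu\leftrightarrow\nu)$ and $Y_{\mu\nu}=\delta^j_\mu\{\pi_j,F_{0\nu}\}-(\mu\leftrightarrow\nu)$. The terms in $Y_{\mu\nu}$ cancel, leaving
\be\label{F1}
\cF_{\mu\nu}=W\,Q(F_{\mu\nu}+aK_{\mu\nu})\,W+O(a^2).
\ee
With $[R_0,\phi]=ix^jD_j\phi$ and $[\pi_0,\phi]=iD_0\phi$, this gives
\be
h=F_{\mu\nu}F^{\mu\nu}+a\{K_{\mu\nu},F^{\mu\nu}\}+\frac{ia}2\big[F_{\mu\nu}+x^jD_jF_{\mu\nu},\,D_0F^{\mu\nu}\big]+O(a^2).
\ee
To find $M$, we insert $R_0=r-ex^jA_j$ in $\langle\phi-aJ\partial_0\phi\rangle$. The part containing $r$ is a total time derivative, and the rest gives $M=1-ae\,x^jF_{0j}+O(a^2)$. The commutator in $h$ is traceless. With $d^{bcd}=2\tr(T^b\{T^c,T^d\})$, we obtain
\be\label{L1}
L=-\frac14F^b_{\mu\nu}F^{b\,\mu\nu}+\frac{ae}8\,d^{bcd}\,x^j\Big(F^b_{0j}F^c_{\mu\nu}-4F^b_{0\mu}F^c_{j\nu}\Big)F^{d\,\mu\nu}+O(a^2).
\ee
The correction has the known first-order Seiberg-Witten structure \cite{JMSSW}, with $\theta^{0j}$ proportional to $ax^j$. For $SU(2)$ it vanishes, since $d^{bcd}=0$, and the deformation can be seen only beyond first order.

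We turn to the remaining Yang-Mills equations. Let $\delta P_\nu=-eB_\nu$, where $B_\nu$ is Hermitian, of weight $1$ and of compact support. Then
\be
\delta\cF_{\mu\nu}=\cD_\mu B_\nu-\cD_\nu B_\mu,\qquad \delta W^{-1}=ea^\nu\,W^{-1}B_\nu W^{-1}.
\ee
Using eqs.(\ref{cyclic}) and (\ref{parts}), we get $\delta S=2\langle B_\nu\cE^\nu\rangle$, where
\be\label{eom}
\cE^\nu=\frac12\,\cD_\mu\{W^{-1},\cF^{\mu\nu}\}-\frac e4\,a^\nu\,W^{-1}\cF_{\rho\sigma}\cF^{\rho\sigma}\,W^{-1}.
\ee
Since the pairing (\ref{pairing}) is non-degenerate, the field equations of the $U(N)$ theory are $\cE^\nu=0$.

The second term in eq.(\ref{eom}) is a correction to the Gauss law, and it is needed for consistency. Indeed, by eq.(\ref{bianchi}), $\cD_\nu$ of the first term is $-\frac{ie}4[\cF_{\rho\sigma}\cF^{\rho\sigma},W^{-1}]$. Since $a^\nu\cD_\nu O=-i[W,O]$, the second term contributes the opposite quantity. So the Noether identity $\cD_\nu\cE^\nu=0$ holds exactly.

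In the $SU(N)$ theory we vary only $A^b_\mu$. Take $A_\mu$ in the temporal gauge and $\delta A_\mu$ of compact support, and let $\delta P_\nu$ be the resulting variation of eq.(\ref{solution}). With $\beta=\int_{-\infty}^tdt'\,\delta A_0$, we have $\delta\pi_0+[ie\beta,\pi_0]=0$. So the total variation, after the temporal gauge has been restored, is $\delta P_\nu+[ie\beta,P_\nu]$, and it has weight $1$. We split it as
\be
\delta P_\nu+[ie\beta,P_\nu]=-eB_\nu[\delta A]+[ieQ(\beta),P_\nu],
\ee
where, by eq.(\ref{Q}),
\be\label{B}
B_\nu[\delta A]=-\frac1e\,\delta P_\nu+\cD_\nu\sum_{n\ge1}\frac{(-a)^n}{n!}\,J_R^{\,n}\big(D_0^{\,n-1}\delta A_0\big)=\delta A_\nu+O(a).
\ee
The term $[ieQ(\beta),P_\nu]$ is a non commutative gauge transformation and leaves $S$ unchanged. The operator $B_\nu[\delta A]$ is Hermitian, has weight $1$, and is linear and local in $\delta A_\mu$. The Euler-Lagrange equations of the $SU(N)$ theory are therefore
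\be\label{eomSUN}
E^{b\nu}=0,\qquad\text{where}\qquad \int d^4x\,\delta A^b_\nu\,E^{b\nu}\equiv2\big\langle B_\nu[\delta A]\,\cE^\nu\big\rangle .
\ee
These are $4(N^2-1)$ equations, local at each order, and $E^{b\nu}=(D_\mu F^{\mu\nu})^b+O(a)$.

We next linearise about $A_\mu=0$. There $B_\nu[\delta A]$ is invertible and does not act on colour, so eq.(\ref{eomSUN}) is equivalent to the linearised form of $\cE^\nu=0$. Let $f_{\mu\nu}$ be the symbol of the linearised field strength. Since $[k_\mu,\Omega_s(f)]=\Omega_{s+1}(k_\mu f)$, eqs.(\ref{eom}) and (\ref{bianchi}) become
\be
(1+w^{-1})\,k_\mu f^{\mu\nu}=0,\qquad k_\mu f_{\nu\rho}+k_\nu f_{\rho\mu}+k_\rho f_{\mu\nu}=0 .
\ee
The factor $1+w^{-1}$ is invertible. Applying $k^\mu$ to the second equation then gives $k^\mu k_\mu f_{\nu\rho}=0$, that is,
\be\label{shell}
C\,f_{\nu\rho}=0 .
\ee
Free gluons thus lie on the massless $\kappa$-Poincar\'e shell. By eq.(\ref{calA}), a mode of $A_i$ with frequency $\omega$ and wave vector $\vec q$ has a symbol with wave vector $e^{-a\omega/2}\vec q$. In these variables the shell is $|\vec q\,|=|\frac2a\sinh\frac{a\omega}2|$, which explains why eq.(\ref{L1}) has no quadratic term of order $a$.

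Finally, we show that for $U(N)$ the action (\ref{action}) exists at finite $a$. Let $\cS$ be the space of matrix functions $f=\int d\omega\,e^{-i\omega t}\tilde f(\omega,\vec x)$ such that $\tilde f$ and its space derivatives are continuous and all the norms
\be
\|f\|_{\lambda,l}=\sup_{\omega,\ \vec x,\ |\alpha|\le l}e^{\lambda|\omega|}\,(1+|\vec x|)^l\,\big|\partial_{\vec x}^\alpha\tilde f(\omega,\vec x)\big|,\qquad \lambda,l\ge0,
\ee
are finite. The operators $w^s$ and $k_\mu$ preserve $\cS$. We replace eqs.(\ref{Omega}) and (\ref{integral}) by
\be
\Omega_s(f)g=\int d\omega\,e^{-i\omega t}\tilde f(\omega,\vec x)\,(w^sg)(t,e^{-a\omega}\vec x),\qquad
\langle\Omega_s(f)\rangle=2\pi\int d^3x\,\tr\tilde f(0,\vec x).
\ee
The transform of $f_1\star\dots\star f_n$ is a convolution in frequency, in which the $j$-th factor is evaluated at $e^{-a(\omega_1+\dots+\omega_{j-1})}\vec x$. The Leibniz rule and $\int d\omega\,e^{-|\omega|}=2$ give
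\be\label{bound}
\|f_1\star\dots\star f_n\|_{\lambda,l}\le2^{n-1}\,n^l\prod_{j=1}^n\|f_j\|_{\lambda+l|a|+1,\,l}\,.
\ee
Take Hermitian operators $\Omega_0(V_0)$ and $\Omega_1(V_i)$ with $V_\mu\in\cS$, and put $P_i=k_i-e\Omega_1(V_i)$. Define $W^{\pm1}=\exp[\pm a(p_0-e\Omega_0(V_0))]$ by the Dyson expansion \cite{Araki}. The $n$-th term of $W^{\pm1}w^{\mp1}$ is an integral, over a simplex of volume $|a|^n/n!$, of a product of $n$ factors $-e\Omega_0(w^sV_0)$ with $|s|\le1$. By eq.(\ref{bound}), each norm of its symbol is at most $n^lc^n/n!$, with $c$ independent of $n$. The series therefore converges for every real $a$, and $\cF_{\mu\nu}$ and $\mathcal L$ have symbols in $\cS$. Moreover
\be
\langle\Omega_s(f)\,\Omega_{3-s}(g)\rangle=2\pi\int d\omega\,d^3x\;e^{-as\omega}\,\tr\big(\tilde f(\omega,\vec x)\,\tilde g(-\omega,e^{-a\omega}\vec x)\big).
\ee
The substitution $\vec x\to e^{a\omega}\vec x$, followed by $\omega\to-\omega$, proves eq.(\ref{cyclic}). Hence $S$ is finite, and it is invariant under all unitary $U\in1+\Omega_0(\cS)$.

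\section{Lorentz force on a particle carrying isospin}

The velocity and the force both follow from eq.(\ref{heis}). By eq.(\ref{brackets}), $\cD_\mu X^\rho=\delta^\rho_\mu+a^\rho P_\mu$, and so $a\cD_0X^\rho=a^\rho W$. We also have $P_\mu u^\mu=u^{\mu\dagger}P_\mu=m\,u^\dagger_\mu Wu^\mu=-2H$. Substituting these in eq.(\ref{heis}) gives
\be\label{velocity}
m\dot X^\rho=\tfrac12\{W^{-1},P^\rho\}-ma^\rho H .
\ee
For the momenta, eq.(\ref{F}) gives $\cD_\mu P_\rho=e\cF_{\rho\mu}$, and therefore
\be\label{force}
\dot P_\rho=\frac e2\Big(\cF_{\rho\mu}\,u^\mu+u^{\mu\dagger}\,\cF_{\rho\mu}\Big)-\frac{ema}2\,u^\dagger_\mu\,\cF_{\rho0}\,u^\mu .
\ee
This is the Lorentz force to all orders in $a$. Its last term couples the electric field to the square of $u^\mu$ and has no commutative counterpart. Since $H$ is conserved, the derivative of eq.(\ref{velocity}) is
\be\label{acc}
m\ddot X_\rho=\tfrac12\{W^{-1},\dot P_\rho\}-\tfrac a2\{W^{-1}\dot P_0W^{-1},P_\rho\}.
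\ee
At $a=0$ these equations reduce to $m\ddot x_\rho=\frac e2\{F_{\rho\mu},\dot x^\mu\}$. For $U(1)$, the semi-classical motion of a charged particle was studied in \cite{BKK}.

As an example, consider a static magnetic background, with $A_0=0$ and $\partial_0A_i=0$. The sum in eq.(\ref{master}) vanishes, so that $P_i=w\pi_i$, $\cF_{ij}=w^2F_{ij}$ and $\cF_{0i}=0$. The energy $p_0$ is conserved, $m\dot X^i=\pi^i$, and
\be
m\ddot X_i=\frac e2\,e^{ap_0}\,\{F_{ij},\dot X^j\},
\ee
where $F_{ij}$ is evaluated at $\vec x=e^{ap_0}\vec X$. In a uniform field, the force is the usual one multiplied by $e^{ap_0}$.

\section{Conclusion}

We have constructed a four-dimensional $SU(N)$ Yang-Mills theory in $\kappa$-space-time to all orders in $a$. Eq.(\ref{master}) solves the Feynman brackets for any $su(N)$ potential, and the operator $W^{-1}$ in eq.(\ref{action}) makes the action gauge invariant without changing its commutative limit. This operator is an exact, non-abelian counterpart of the first-order corrections of \cite{DJM,DJ} and of the semi-classical integrating factor of \cite{Kurkov}.

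This answers the question about higher orders raised in \cite{BH}. At every order, the only independent field is the $su(N)$-valued $A_\mu$, with its usual gauge transformation. Products of generators do occur in $P_\mu$ and $\cF_{\mu\nu}$, as expected from \cite{JMSSW}, but their coefficients are fixed by $A_\mu$. Our Lagrangian is not a resummation of the one in \cite{BH}. The energy operator enters the field strength (\ref{F1}), but it drops out of the first-order Lagrangian (\ref{L1}), and no probe energy has to be specified.

The metric was used only to contract indices. Any non-zero $a^\mu$ can be brought to the form $(a,0,0,0)$ by a linear change of coordinates, which replaces $\eta_{\mu\nu}$ by another constant matrix. So the solution of the brackets, the action and the equations of motion carry over to the space-like and light-like deformations. Likewise, $SU(N)$ may be replaced by any closed subgroup of $U(N)$, such as the gauge group of the standard model.

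The construction has limitations. The gauge field is classical, and we have not proved convergence of the $SU(N)$ series. Gauge invariance fixes the power of $W$ in the action but not its ordering, and eq.(\ref{master}) is one choice among the possible Seiberg-Witten maps. The action is the Lebesgue integral of a symbol, so it is $\kappa$-Poincar\'e invariant in the sense used in \cite{MW}. We have not constructed an action of deformed boosts on the solutions of the interacting theory, and ordinary space translations are broken by the explicit $x^j$ in eq.(\ref{L1}). These questions, and quantisation, remain open.

\end{document}
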